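\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{main}{Approximation Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\tX}{\widetilde X}\newcommand{\bi}{\mathbf i}
\newcommand{\fe}{\mathfrak e}\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\vol}{vol}

\title{Approximation theorem for the geometric genus}
\author{Claude}
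\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric genus of a normal surface singularity is not determined by its link, and the known topological formulae for it require special analytic structures. We prove that this dependence on the analytic structure disappears in towers of coverings. For every normal surface singularity and every cofinal tower of finite Galois coverings, unramified off the singular point, the geometric genus divided by the degree converges to one eighth of Wahl's volume. The limit is an invariant of the link. No Gorenstein or homology sphere assumption is needed.

More generally, if the singularity is not log canonical, the first cohomology of every line bundle on the minimal good resolutions of the coverings is given by the minimum of the corresponding weight function of lattice cohomology. The error is sublinear in the degree and uniform in the line bundle. Consequently the multivariable Hilbert function is asymptotically topological too.
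\end{abstract}

\section{Introduction}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity with link $M$. The Artin--Laufer program asks to what extent $M$ determines the analytic invariants of $X$, and first of all the geometric genus $p_g=h^1(\tX,\cO_{\tX})$, where $\tX$ is a resolution.

The Casson Invariant Conjecture of Neumann and Wahl \cite{NW}, and its extension by N\'emethi and Nicolaescu \cite{NN}, predict an answer in terms of Seiberg--Witten theory. The prediction is correct for splice quotients \cite{NO1,NO2}, but its extended form already fails for some hypersurfaces \cite{LMN}. Lattice cohomology \cite{Nlat} places these questions in a common framework. It is built from a quadratic weight function $\chi$ on the lattice of exceptional cycles, and for rational homology spheres its Euler characteristic is the normalized Seiberg--Witten invariant \cite{NSW}. It also gives an upper bound for $p_g$, which is attained by superisolated and Newton non-degenerate hypersurfaces with such links \cite{NS}. At the opposite end, Nagy and N\'emethi \cite{NaN2} proved that for a \emph{generic} analytic structure on a rational homology sphere link, $p_g$ is given by the minimum of $\chi$.

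Each of these formulae is valid for a particular class of analytic structures. This cannot be avoided, since $p_g$ varies when the link is fixed.

\subsection{}
In this article we obtain a formula valid for \emph{all} analytic structures by letting the local fundamental group act.

A \emph{cofinal tower} is a decreasing sequence $N_1\supseteq N_2\supseteq\cdots$ of normal subgroups of finite index in $\pi_1(M)$ with trivial intersection. Such towers exist because $\pi_1(M)$ is residually finite \cite{He}. Each $N_n$ determines a normal germ $X_n$ and a Galois covering $X_n\to X$ of degree $d_n=[\pi_1(M):N_n]$, unramified away from $o$. We write $\vol(X)$ for Wahl's characteristic number $-P\cdot P$ \cite{W}, recalled in \ref{ss:vol}. It is a non-negative rational number, computed from the plumbing graph and depending only on $M$.

\begin{main}
For every normal surface singularity $(X,o)$ and every cofinal tower,
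\[
\lim_{n\to\infty}\frac{p_g(X_n)}{d_n}=\frac{\vol(X)}{8}.
\]
In particular, the limit depends neither on the tower nor on the analytic structure of $X$.
\end{main}

The volume vanishes exactly for log canonical germs. Hence every other singularity, even a rational one, has coverings whose geometric genus grows linearly with the degree, at a rate prescribed by its graph.

The theorem cannot be deduced from a bound involving only the link of $X_n$. That link may carry other analytic structures, whose geometric genus is asymptotically twice as large (see \ref{ss:ex2}).

\subsection{}
The same phenomenon occurs for all line bundles at once. A line bundle $\cL$ on a resolution determines a weight function $\chi_\cL$, which depends only on the graph and on $c_1(\cL)$. Put
\[
m(\cL):=-\min_{l\geq 0}\chi_\cL(l).
\]
Up to sign, this is the lowest weight in the lattice cohomology of the first quadrant. One always has $h^1(\cL)\geq m(\cL)$.

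\begin{theorem}\label{th:B}
Assume that $X$ is not log canonical. Fix a cofinal tower, and let $\tX_n$ be the minimal good resolution of $X_n$. Then
\[
\lim_{n\to\infty}\ \frac1{d_n}\ \sup_{\cL\in{\rm Pic}(\tX_n)}\big(h^1(\tX_n,\cL)-m(\cL)\big)=0 .
\]
\end{theorem}

The supremum runs over all Chern classes and all holomorphic structures. For rational homology sphere links, the identity $h^1=m$ is known for a generic line bundle with given Chern class \cite{NaN1}. Theorem \ref{th:B} says that high in a tower no line bundle is far from satisfying it.

\subsection{}
The proof has two parts. The first is an explicit estimate for a single resolution (Theorem \ref{th:est}). It bounds both $h^1(\cL)-m(\cL)$ and $|p_g-\vol/8|$, and the only analytic data in the bound are the multiplicities of the theta divisors of the exceptional curves. We use Laufer's computation sequences \cite{La}, and the cycles $x(\bi)$ by which N\'emethi \cite{NOS} and L\'aszl\'o--N\'emethi \cite{LN} reduce the lattice to its bad vertices. This reduction lets us cross the long chains of rational curves which appear in the coverings with an error independent of their length.

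The second part shows that, in a tower, the theta multiplicities are negligible compared with the genera. It is a Bergman kernel estimate on hyperbolic surfaces of large injectivity radius, in the tradition of Kazhdan \cite{Ka} and DeGeorge--Wallach \cite{DW}. The form of the main statement is modelled on L\"uck's approximation theorem for Betti numbers \cite{Lu}.

We stress that the results are asymptotic. They do not give a formula for $p_g(X)$ itself, and they do not decide the Casson Invariant Conjecture for hypersurfaces.

\subsection{}
Section \ref{s:2} fixes the notation and collects the results we quote. Section \ref{s:3} contains the estimate for a single resolution, and Section \ref{s:4} the proofs of the two theorems above. In Section \ref{s:5} we treat the Hilbert function and the normalization used in Seiberg--Witten theory. The last section contains examples.

\section{Review of weight functions and of the volume}\label{s:2}

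\subsection{Resolution graphs and weights}
Let $\tX\to X$ be a good resolution of a Stein representative. Thus the exceptional curve $E=\sum_{j\in\cJ}E_j$ has smooth components and normal crossings. Let $g_j$ be the genus of $E_j$, and put
\[
b_j=-(E_j,E_j),\qquad \delta_j=(E-E_j,E_j).
\]
The lattice $L=\bigoplus_j\Z E_j$ is negative definite. The canonical cycle $K\in L\otimes\Q$ is defined by $(K,E_j)=2g_j-2+b_j$. For a rational cycle $x$ we denote its coefficients by $x_j$. We use the following standard fact: if a rational cycle $x$ satisfies $(x,E_j)\leq0$ for every $j$ in its support, then $x\geq0$.

For a line bundle $\cL$ write $(\cL,E_j)=\deg\cL|_{E_j}$. We call $\cL$ \emph{nef} if all these degrees are non-negative. Set
\[
\chi(l)=-(l,l+K)/2,\qquad \chi_\cL(l)=\chi(l)+(\cL,l)\qquad (l\in L).
\]
In the notation of \cite{Nlat,LN}, $\chi_\cL$ is the weight function $\chi_k$ with $k=K-2c_1(\cL)$. By Riemann--Roch, $\chi_\cL(l)=\chi(\cL|_l)$ for $l\geq0$. Since $H^1(\cL)\to H^1(\cL|_l)$ is surjective, we get
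\begin{equation}\label{eq:lower}
h^1(\cL)\geq m(\cL).
\end{equation}

We need the local Kawamata--Viehweg vanishing theorem \cite{Sa}, \cite[\S 2.5]{KM}: if $\cA$ is a nef line bundle, then
\begin{equation}\label{eq:van}
H^1(\omega_{\tX}\otimes\cA)=0\qquad\mbox{and}\qquad H^1\big(\cA(-\lfloor -K\rfloor)\big)=0 .
\end{equation}

\subsection{Laufer's algorithm}\label{ss:laufer}
Fix a line bundle $\cL$ and integers $c_j$. Start with $l=0$. As long as $(\cL(-l),E_j)<c_j$ for some $j$, replace $l$ by $l+E_j$.

Suppose that $x\in L$ is effective and $(\cL(-x),E_j)\geq c_j$ for all $j$. Then $l\leq x$ throughout the algorithm. Indeed, if $l\leq x$ and $l_j=x_j$, then $(\cL(-l),E_j)\geq(\cL(-x),E_j)\geq c_j$, so $E_j$ is not added. Such an $x$ always exists, hence the algorithm stops. The same remarks apply if only the curves of a fixed subgraph may be added.

\subsection{Theta multiplicities}
For a smooth projective curve $C$ of genus $g\geq2$ put
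\[
\beta(C):=\max\{h^0(C,\cM)\,:\,\deg\cM=g-1\}.
\]
By Riemann's singularity theorem this is the largest multiplicity of a point of the theta divisor. If $\deg\cM\leq g-1$, then $h^0(\cM)\leq\beta(C)$. Together with Serre duality and Riemann--Roch this gives, for every line bundle $\cM$ on $C$,
\begin{equation}\label{eq:beta}
h^1(C,\cM)\leq\beta(C)+\max\{0,\,g-1-\deg\cM\}.
\end{equation}

\subsection{The volume and the log canonical model}\label{ss:vol}
Let $P$ be the nef part in the Zariski decomposition of $K+E$, and put $\vol(X):=-(P,P)$. By \cite{W}, this number is independent of the good resolution and depends only on $M$. It is multiplied by the degree under coverings unramified off $o$, and it vanishes if and only if $X$ is log canonical.

Assume that $X$ is not log canonical. Contracting the curves orthogonal to $P$ gives the log canonical model $Y\to X$. If $B$ is its reduced exceptional curve, then $(Y,B)$ is a log canonical pair, $K_Y+B$ is positive on each component of $B$, and $P$ is the pullback of $K_Y+B$. At a point of $B$ the pair has one of the following forms \cite[Theorem 4.15]{KM}:
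\begin{itemize}
\item[(a)] a cyclic quotient of $(\C^2,\{x=0\})$;
\item[(b)] a cyclic quotient of $(\C^2,\{xy=0\})$ which preserves both branches;
\item[(c)] the quotient of a germ of type (b) by an involution which exchanges the branches.
\end{itemize}
The local fundamental group of $Y\setminus B$ is, respectively, $\Z$, $\Z^2$, or the Klein bottle group.

For a component $C$ of $B$, let $C^\circ$ be obtained by removing the points of types (b) and (c). We regard it as an orbifold, with cone points at the singular points of $Y$ of type (a). By adjunction its orbifold Euler characteristic is $-(K_Y+B)\cdot C<0$. Hence $C^\circ=\mathbb H/\Gamma_C$ for a Fuchsian group $\Gamma_C$ of finite covolume.

Correspondingly, $M$ is cut by tori into Seifert manifolds $M_C$ over the orbifolds $C^\circ$, copies of $T^2\times[0,1]$ for the points of type (b), and twisted interval bundles over the Klein bottle for the points of type (c); see \cite{Ne}. Every piece has incompressible boundary, so its fundamental group injects into $\pi_1(M)$. There is a central extension
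\begin{equation}\label{eq:central}
1\to\langle h_C\rangle\to\pi_1(M_C)\to\Gamma_C\to1,
\end{equation}
where the class $h_C$ of the fibre has infinite order.

\section{The estimate for a single resolution}\label{s:3}

\subsection{Admissible resolutions}

\begin{definition}\label{def:adm}
The \emph{nodes} of a good resolution are the vertices $v$ with $g_v\geq2$. Their set is denoted by $\cN$. The resolution is \emph{admissible} if $\cN\neq\emptyset$, if $\delta_v\leq g_v-1$ for every node $v$, and if every other vertex $u$ has $g_u=0$ and $\delta_u=2$.
\end{definition}

In this section we fix an admissible resolution. The vertices outside $\cN$ form chains, and each end of a chain meets a node. The two ends may meet the same node. Put
\[
Z:=-(K+E),\qquad \kappa_v:=2g_v-2+\delta_v,\qquad \beta_v:=\beta(E_v)\qquad(v\in\cN),
\]
and denote the coefficients of $Z$ by $z_j$. We have $(Z,E_v)=-\kappa_v$ on the nodes and $(Z,E_u)=0$ on the chains. Thus $P=-Z$, all $z_j$ are positive, and
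\begin{equation}\label{eq:V}
\vol(X)=\sum_{v\in\cN}z_v\kappa_v .
\end{equation}

For $\mathbf a\in\Q^\cN$, let $\widehat{\mathbf a}$ be the rational cycle which has coefficients $a_v$ on the nodes and is orthogonal to all curves of the chains. If $\mathbf a\geq0$ then $\widehat{\mathbf a}\geq0$. If all $a_v$ are positive, then so are all coefficients of $\widehat{\mathbf a}$. The cycle $Z$ is of this form. We write $1_v$ for the basis vectors of $\Z^\cN$.

Consider a chain $u_1,\dots,u_r$ joining the nodes $u_0$ and $u_{r+1}$. A sequence $(y_0,\dots,y_{r+1})$ is \emph{harmonic} if $y_{k-1}+y_{k+1}=b_{u_k}y_k$ for $1\leq k\leq r$. The coefficients of $\widehat{\mathbf a}$ along a chain form such a sequence. For a harmonic sequence,
\begin{equation}\label{eq:harm}
y_0=0\quad\Longrightarrow\quad y_{k+1}=D_k\,y_1\qquad(0\leq k\leq r),
\end{equation}
where $D_k\geq1$ is the determinant of the negative of the intersection matrix of $u_1,\dots,u_k$. Therefore a chain between two different nodes $v$ and $w$ contributes $1/D_r$ to $(\widehat{1_w},E_v)$. It follows that
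\begin{equation}\label{eq:hat}
(\widehat{1_v},E_v)<0,\qquad (\widehat{1_w},E_v)=(\widehat{1_v},E_w)\geq0\ \ (w\ne v),\qquad
\sum_{w\neq v}(\widehat{1_w},E_v)\leq\delta_v .
\end{equation}
For the first two statements we used $(\widehat{1_w},E_v)=(\widehat{1_w},\widehat{1_v})$.

\subsection{The cycles $x(\bi)$}
For $\bi\in\Z^\cN_{\geq0}$, consider the cycles $x\in L$ with $x_v=i_v$ on the nodes and $(x,E_u)\leq0$ on the chains. Such cycles exist, all of them satisfy $x\geq\widehat{\bi}$, and the minimum of two of them is again one. Let $x(\bi)$ be the smallest. These are the cycles of \cite{LN}, with the nodes as distinguished vertices.

The coefficients of $x(\bi)$ on a chain depend only on the two adjacent entries of $\bi$, and they are non-decreasing in these entries. Hence
\[
x(\bi+1_v)=x(\bi)+E_v+y,
\]
where $y\geq0$ is supported on the chains meeting $E_v$.

\begin{lemma}\label{lem:deg}
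Let $v\in\cN$ and $t\geq0$.

(a) If $i_v\geq tz_v$, and $i_w\leq tz_w+1$ for all nodes $w\neq v$, then
\[
-(x(\bi),E_v)\geq t\kappa_v-2\delta_v .
\]

(b) If $i_v=tz_v$, and $i_w\geq tz_w$ for all nodes $w$, then
\[
\chi(x(\bi+1_v))-\chi(x(\bi))\leq 1-g_v+t\kappa_v .
\]
\end{lemma}

\begin{proof}
(a) Consider a chain $u_1,\dots,u_r$ with $u_0=v$ and $u_{r+1}=w$. Let $(y_k)$ be the integral harmonic sequence with $y_0=i_v$ and $y_1=\lceil\widehat{\bi}_{u_1}\rceil$. Applying \eqref{eq:harm} to its difference with $\widehat\bi$, we get $y_{r+1}\geq i_w$. So $y_1,\dots,y_r$ satisfy the inequalities which define $x(\bi)$ on this chain, and by minimality $x(\bi)_{u_1}\leq\lceil\widehat\bi_{u_1}\rceil$. Summing over the ends of chains at $v$ gives $(x(\bi)-\widehat\bi,E_v)\leq\delta_v$.

On the other hand, $\widehat\bi-tZ=\sum_w(i_w-tz_w)\widehat{1_w}$. By \eqref{eq:hat} and the hypotheses, $(\widehat\bi-tZ,E_v)\leq\delta_v$. Add the two inequalities and use $(Z,E_v)=-\kappa_v$.

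(b) The cycle $x(\bi)-tZ$ is effective and has coefficient zero at $v$. Thus $-(x(\bi),E_v)\leq t\kappa_v$, and
\[
\chi(x(\bi)+E_v)-\chi(x(\bi))=1-g_v-(x(\bi),E_v)\leq1-g_v+t\kappa_v .
\]
Laufer's algorithm on the chains, with $c_u=0$, leads from $x(\bi)+E_v$ to $x(\bi+1_v)$. Each step adds a rational curve $E_u$ to a cycle $x$ with $(x,E_u)\geq1$, and so it does not increase $\chi$.
\end{proof}

The next lemma shows that the length of the chains plays no role.

\begin{lemma}\label{lem:block}
Let $\cM$ be a nef line bundle, and write $x=x(\bi)$, $x'=x(\bi+1_v)$. Then
\[
h^1\big(\cM(-x)/\cM(-x')\big)\leq h^1\big(\cM(-x)|_{E_v}\big)+\delta_v .
\]
\end{lemma}

\begin{proof}
Write $x'=x+E_v+y$. The kernel of $\cM(-x)/\cM(-x')\to\cM(-x)|_{E_v}$ is $\cM(-x-E_v)|_y$. At most $\delta_v$ chains meet $E_v$. It is therefore enough to prove that $h^1(U,\cM(-x-E_v))\leq1$, where $U$ is a small strongly pseudoconvex neighbourhood of one such chain $S$.

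On $U$ write $\cM(-x-E_v)=\omega_U(S)\otimes\cA$. For a curve $E_u$ of $S$ we have $(K+E,E_u)=0$, hence
\[
(\cA,E_u)=(\cM(-x),E_u)+(E-S-E_v,E_u)\geq0 .
\]
By \eqref{eq:van} applied to $U$, we have $H^1(U,\omega_U\otimes\cA)=0$. Consequently
\[
h^1(U,\omega_U(S)\otimes\cA)=h^1(S,\omega_S\otimes\cA)=h^0(S,\cA^{-1})\leq1 .
\]
The last inequality holds because $S$ is reduced and connected, and $\cA^{-1}$ has non-positive degree on each component.
\end{proof}

\subsection{A sequence along the ray of $Z$}\label{ss:ray}
Consider the pairs $(v,k)$ with $v\in\cN$ and $k\in\Z$, $0\leq k\leq z_v$. Call $t=k/z_v\in[0,1]$ the \emph{time} of the pair, and order the pairs by non-decreasing time. Start from $\bi=0$, and at the step $(v,k)$ replace $\bi$ by $\bi+1_v$. There are at most $z_v+1$ steps at the node $v$.

Just before a step at $v$ of time $t$ we have
\[
i_v=tz_v,\qquad tz_w\leq i_w\leq tz_w+1\quad(w\in\cN).
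\]
So both parts of Lemma \ref{lem:deg} apply at every step.

Let $x^\ast$ be the cycle $x(\bi)$ reached at the end. Its coefficients on the nodes are $\lfloor z_v\rfloor+1$. By Lemma \ref{lem:deg}(a) with $t=1$, and by admissibility,
\begin{equation}\label{eq:xstar}
-(x^\ast,E_v)\geq\kappa_v-2\delta_v\geq g_v-1\qquad(v\in\cN).
\end{equation}
Moreover, every coefficient of $x^\ast$ is strictly larger than that of $Z$. Hence $x^\ast\geq\lfloor Z\rfloor+E=\lfloor-K\rfloor$. By \eqref{eq:van}, a nef line bundle $\cM$ satisfies $h^1(\cM)=h^1(\cM|_{x^\ast})$. Filtering $\cM|_{x^\ast}$ by the steps, we obtain from Lemma \ref{lem:block}, \eqref{eq:beta} and Lemma \ref{lem:deg}(a) that
\begin{equation}\label{eq:nef}
h^1(\cM)\leq\sum_{(v,k)}\Big(\beta_v+3\delta_v+\max\Big\{0,\ g_v-1-(\cM,E_v)-\frac{k\,\kappa_v}{z_v}\Big\}\Big)
\end{equation}
for every nef $\cM$.

\subsection{The estimate}
Define
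\[
\fe(\tX):=\sum_{v\in\cN}\Big((z_v+1)(2\beta_v+3\delta_v)+\kappa_v\Big).
\]

\begin{theorem}\label{th:est}
Let $\tX$ be an admissible resolution, and write $\fe=\fe(\tX)$.

(a) Every line bundle $\cL$ on $\tX$ satisfies $\ 0\leq h^1(\cL)-m(\cL)\leq\fe$.

(b) $\ \vol(X)/8-\fe\ \leq\ m(\cO_{\tX})\ \leq\ p_g(X)\ \leq\ \vol(X)/8+\fe$.
\end{theorem}

\begin{proof}
(a) The first inequality is \eqref{eq:lower}. For the second we run Laufer's algorithm twice.

First take $c_j=0$ for all $j$. We arrive at a cycle $l_0$ such that $\cL(-l_0)$ is nef. At each step the graded piece $\cL(-l)|_{E_j}$ has negative degree, hence no sections.

Then continue from $l_0$, with $c_v=g_v-1$ on the nodes and $c_u=0$ on the chains. Let $l_1$ be the cycle where this stops. By \eqref{eq:xstar}, the bundle $\cL(-l_0-x^\ast)$ satisfies all the required inequalities. So $l_1\leq l_0+x^\ast$ by \ref{ss:laufer}, and this second run has at most $z_v+1$ steps at the node $v$. The graded piece of such a step has degree less than $g_v-1$, so it has $h^0\leq\beta_v$. The steps on the chains have $h^0=0$. Hence $h^0(\cL|_{l_1})\leq\sum_v(z_v+1)\beta_v$, and
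\[
h^1(\cL|_{l_1})=h^0(\cL|_{l_1})-\chi_\cL(l_1)\leq m(\cL)+\sum_v(z_v+1)\beta_v .
\]
The bundle $\cM=\cL(-l_1)$ is nef and has $(\cM,E_v)\geq g_v-1$ on the nodes. By \eqref{eq:nef}, $h^1(\cM)\leq\sum_v(z_v+1)(\beta_v+3\delta_v)$. Finally, $h^1(\cL)\leq h^1(\cM)+h^1(\cL|_{l_1})$.

(b) The function $t\mapsto\max\{0,1/2-t\}$ is non-increasing on $[0,\infty)$ and has integral $1/8$. Therefore
\begin{equation}\label{eq:riemann}
\frac{z_v}8\leq\sum_{k\geq0}\max\Big\{0,\frac12-\frac k{z_v}\Big\}\leq\frac{z_v}8+\frac12 .
\end{equation}
Apply \eqref{eq:nef} to $\cM=\cO_{\tX}$, and use $g_v-1\leq\kappa_v/2$, \eqref{eq:riemann} and \eqref{eq:V}. This gives $p_g\leq\vol(X)/8+\fe$.

For the lower bound, let $x$ be the cycle reached after all steps of time at most $1/2$. Since $g_v-1=(\kappa_v-\delta_v)/2$, Lemma \ref{lem:deg}(b) and \eqref{eq:riemann} give
\[
m(\cO_{\tX})\geq-\chi(x)\geq\sum_v\ \sum_{0\leq k\leq z_v/2}\Big(\kappa_v\Big(\frac12-\frac k{z_v}\Big)-\frac{\delta_v}2\Big)\geq\frac{\vol(X)}8-\fe .\qedhere
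\]
\end{proof}

\section{The proof of the Approximation Theorem}\label{s:4}

\subsection{Theta multiplicities in a tower of curves}

\begin{proposition}\label{pr:BN}
Let $\Gamma$ be a Fuchsian group of finite covolume. Let $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. Then $\Gamma_n$ is torsion free for large $n$, and the widths of its cusps relative to $\Gamma$ tend to infinity.

Let $C_n$ be the smooth compactification of $\mathbb H/\Gamma_n$, let $g_n$ be its genus and $\delta_n$ the number of cusps, and put $\kappa_n=2g_n-2+\delta_n$. Then
\[
\kappa_n\to\infty,\qquad \delta_n/\kappa_n\to0,\qquad \beta(C_n)/\kappa_n\to0 .
\]
\end{proposition}

\begin{proof}
By normality, any finite set of non-trivial conjugacy classes of $\Gamma$ is disjoint from $\Gamma_n$ for large $n$. This applies to the elliptic classes, and to any bounded set of non-zero powers of the generators of the cusp stabilizers. The first two assertions follow.

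The area $2\pi\kappa_n$ of $S=\mathbb H/\Gamma_n$ is proportional to $[\Gamma:\Gamma_n]$. Over a cusp of $\Gamma$ lie $[\Gamma:\Gamma_n]/w$ cusps of $\Gamma_n$, where $w$ is their common width. Hence $\kappa_n\to\infty$ and $\delta_n/\kappa_n\to0$.

Fix $R>0$ and put $y_0=1/(2\sinh R)$. Take $n$ so large that $\Gamma_n$ is torsion free, contains no hyperbolic element of translation length less than $2R$, and has all cusp widths $w\geq2/y_0$. At a cusp of $S$ choose the coordinate $\tau=x+iy$ on $\mathbb H$ so that the stabilizer in $\Gamma_n$ is generated by $\tau\mapsto\tau+1$. Then $\Gamma$ contains $\tau\mapsto\tau+1/w$. By Shimizu's lemma, the region $\{y>y_0/2\}$ modulo $\Z$ embeds in $S$ as a punctured disc, with coordinate $q=e^{2\pi i\tau}$. A translation by a non-zero integer moves $\tau$ by less than $2R$ only if $y>y_0$. So every point of $S$ with injectivity radius less than $R$ lies in one of the $\delta_n$ regions $\{y>y_0\}$.

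Let $\cM$ be a line bundle of degree $g_n-1$ on $C_n$, and put $s=(g_n-1)/\kappa_n\in[0,1/2]$. The hyperbolic area form $dA$ is integrable on $C_n$, and $s\,dA/2\pi$ has total mass $g_n-1$. Hence it is the Chern current of a singular Hermitian metric on $\cM$, which is smooth on $S$. Two metrics on a disc with the same Chern current differ by a change of holomorphic frame. Thus:
\begin{itemize}
\item on an embedded hyperbolic disc, with the coordinate $\zeta$ of the Poincar\'e disc, $\cM$ has a frame of squared norm $(1-|\zeta|^2)^{2s}$;
\item on a cusp disc $\{y>y_0/2\}\cup\{q=0\}$, it has a frame of squared norm $y^{2s}$.
\end{itemize}

Let $V\subseteq H^0(C_n,\cM)$ be the space of sections vanishing at all cusps. Its codimension is at most $\delta_n$. Give $V$ the norm $\|\sigma\|^2=\int_S|\sigma|^2dA$, and set
\[
\rho(p)=\sup_{0\neq\sigma\in V}|\sigma(p)|^2/\|\sigma\|^2 ,
\]
with $\rho=0$ if $V=0$. Then $\dim V=\int_S\rho\,dA$.

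Suppose that the injectivity radius at $p$ is at least $R$. The mean value inequality on circles centred at $p$, together with $2s\leq1$, gives
\[
\|\sigma\|^2\geq|\sigma(p)|^2\int_{|\zeta|<\tanh(R/2)}(1-|\zeta|^2)\,dA=8\pi\log\cosh(R/2)\cdot|\sigma(p)|^2 .
\]
These points therefore contribute at most $\kappa_n/(4\log\cosh(R/2))$ to $\int_S\rho\,dA$.

On a cusp region, $\rho$ is bounded by the corresponding function for the space of all square integrable holomorphic sections over $\{y>y_0/2\}$ which vanish at $q=0$. This space has the orthogonal basis $\{q^k\}_{k\geq1}$. Since $y^{2s-2}$ is decreasing,
\[
\int_{\{y>y_0\}}\rho\,dA\leq\sum_{k\geq1}\frac{\int_{y_0}^\infty e^{-4\pi ky}y^{2s-2}dy}{\int_{y_0/2}^\infty e^{-4\pi ky}y^{2s-2}dy}
\leq\sum_{k\geq1}e^{-2\pi ky_0}\leq\frac{\sinh R}{\pi}.
\]
None of these bounds depends on $\cM$. We conclude that
\[
\beta(C_n)\leq\frac{\kappa_n}{4\log\cosh(R/2)}+\Big(1+\frac{\sinh R}\pi\Big)\delta_n .
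\]
Divide by $\kappa_n$, let $n\to\infty$, and then let $R\to\infty$.
\end{proof}

\subsection{The resolutions of the coverings}\label{ss:cov}
Assume that $X$ is not log canonical, and keep the notation of \ref{ss:vol}. Fix a cofinal tower $\{N_n\}$.

\begin{proposition}\label{pr:cov}
For large $n$ the minimal good resolution $\tX_n$ of $X_n$ is admissible. Moreover, uniformly over its nodes,
\[
z_v\to\infty,\qquad\delta_v/\kappa_v\to0,\qquad\beta_v/\kappa_v\to0\qquad(n\to\infty).
\]
\end{proposition}

\begin{proof}
Let $Y_n$ be the normalization of $Y$ in $X_n$. Denote by $\psi:Y_n\to Y$ the induced Galois covering, and by $B_n$ the reduced preimage of $B$. Since $\psi$ is unramified outside $B$, we have $K_{Y_n}+B_n=\psi^\ast(K_Y+B)$. Hence $(Y_n,B_n)$ is log canonical \cite[Proposition 5.20]{KM}.

\smallskip\noindent\emph{The components of $B_n$.}
Fix a component $C$ of $B$, and let $\Gamma_n$ be the image of $N_n\cap\pi_1(M_C)$ in $\Gamma_C$. These are normal subgroups of finite index. We claim that their intersection is trivial.

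Let $\gamma\in\pi_1(M_C)$ map into every $\Gamma_n$, so that $\gamma\in N_n\langle h_C\rangle$ for all $n$. Since $h_C$ is central, the commutator of $\gamma$ with any element of $\pi_1(M_C)$ lies in $\bigcap N_n=1$. Thus the image of $\gamma$ is central in $\Gamma_C$. A Fuchsian group of finite covolume has trivial centre, which proves the claim.

The covering of $M_C$ induces a covering of the base orbifolds. So each component of $\psi^{-1}(C^\circ)$ is isomorphic to $\mathbb H/\Gamma_n$, and Proposition \ref{pr:BN} applies to it. In particular, for large $n$ it has no cone points, which means that $Y_n$ is smooth over the points of type (a).

\smallskip\noindent\emph{The remaining points.}
Over a point of type (b), the points of $Y_n$ are again of type (b). At a point of type (c) the local group is $\langle a,b\mid bab^{-1}=a^{-1}\rangle$. The commutator of $a$ with any element outside the abelian subgroup $\langle a,b^2\rangle$ is $a^{\pm2}$. For large $n$ we have $a^2\notin N_n$, so $N_n$ meets the local group inside $\langle a,b^2\rangle$. Hence the points of $Y_n$ over it are of type (b) as well.

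\smallskip\noindent\emph{The resolution.}
Resolve the singularities of $Y_n$ minimally, and blow up the smooth points of $Y_n$ where a component of $B_n$ crosses itself. Each new curve is rational and has $\delta_u=2$. A component of $B_n$ becomes a smooth curve $E_v$, and $\delta_v$ is its number of cusps. By Proposition \ref{pr:BN}, the ratios $\delta_v/\kappa_v$ and $\beta_v/\kappa_v$ tend to zero, while $\kappa_v\to\infty$. The convergence is uniform, because $B$ has finitely many components. In particular, for large $n$ we have $g_v\geq2$ and $\delta_v\leq g_v-1$. The resolution is thus admissible. It is the minimal good one, since its only rational $(-1)$-curves meet a single component twice.

The modifications just made are toric, so $K+E$ is the pullback of $K_{Y_n}+B_n$. Write $-(K_Y+B)\equiv\sum_Cz_CC$ numerically. All $z_C$ are positive. If $E_v$ lies over $C$, then $z_v=k_nz_C$, where $k_n$ is the ramification index of $\psi$ along $C$. This index is the order of $h_C$ in $\pi_1(M)/N_n$. It tends to infinity, because $h_C$ has infinite order in $\pi_1(M)$.
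\end{proof}

\subsection{End of the proofs}
Suppose first that $X$ is log canonical, so that $\vol(X)=0$. If $\pi_1(M)$ is finite, then $X_n$ is smooth for large $n$. Otherwise $d_n\to\infty$, while $X_n$ is log canonical and hence has $p_g(X_n)\leq1$. In both cases the Approximation Theorem holds.

Now let $X$ be non log canonical. We have $\vol(X_n)=d_n\vol(X)$. By \eqref{eq:V} and Proposition \ref{pr:cov},
\begin{equation}\label{eq:small}
\frac{\fe(\tX_n)}{d_n\vol(X)}\leq\max_{v\in\cN}\Big(\Big(1+\frac1{z_v}\Big)\frac{2\beta_v+3\delta_v}{\kappa_v}+\frac1{z_v}\Big)\longrightarrow0 .
\end{equation}
Theorem \ref{th:est}(b) now gives the Approximation Theorem, and Theorem \ref{th:est}(a) gives Theorem \ref{th:B}. \qed

\section{Applications. The Hilbert function and the Seiberg--Witten normalization}\label{s:5}

Throughout this section $X$ is not log canonical, and a cofinal tower is fixed.

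\subsection{The Hilbert function}
For an effective cycle $l$ on $\tX_n$ put
\[
\fh_n(l)=\dim H^0(\cO_{\tX_n})/H^0(\cO_{\tX_n}(-l)).
\]
These numbers are the coefficients of the divisorial Hilbert series of $X_n$.

\begin{corollary}
Uniformly in $l\geq0$,
\[
\fh_n(l)=\min_{l'\geq l}\chi(l')-\min_{l'\geq0}\chi(l')+o(d_n).
\]
Moreover, $-\min_{l'\geq0}\chi(l')=d_n\vol(X)/8+o(d_n)$.
\end{corollary}

\begin{proof}
The cohomology sequence of $0\to\cO(-l)\to\cO\to\cO_l\to0$ gives
\[
\fh_n(l)=\chi(l)+h^1(\cO)-h^1(\cO(-l)).
\]
Since $\chi_{\cO(-l)}(x)=\chi(l+x)-\chi(l)$, we have $m(\cO(-l))=\chi(l)-\min_{l'\geq l}\chi(l')$. Apply Theorem \ref{th:est} and \eqref{eq:small}.
\end{proof}

This is the asymptotic counterpart, for an arbitrary analytic structure on $X$, of the formula proved in \cite{NaN2} for generic structures on rational homology sphere links.

\subsection{The Seiberg--Witten normalization}
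The conjecture of \cite{NN} identifies $p_g+(K^2+|\cJ|)/8$, up to sign, with the Seiberg--Witten invariant of the link. For a smoothing of a Gorenstein singularity, Durfee's formula says that the same expression is $-1/8$ times the signature of the Milnor fibre. Each of its two terms grows linearly in a tower. They cancel, whatever the analytic structure of $X$ is.

\begin{corollary}
Let $K_n$ and $\cJ_n$ be the canonical cycle and the set of vertices of $\tX_n$. Then
\[
p_g(X_n)+\frac{K_n^2+|\cJ_n|}{8}=o(d_n).
\]
\end{corollary}

\begin{proof}
We must show that $K_n^2+|\cJ_n|=-d_n\vol(X)+o(d_n)$. From $K_n=-Z-E$ we get
\[
K_n^2+|\cJ_n|=-\vol(X_n)-2\sum_{v\in\cN}\kappa_v+\sum_{j\in\cJ_n}(1-b_j+\delta_j).
\]
By \eqref{eq:V} and Proposition \ref{pr:cov}, the sums $\sum_v\kappa_v$, $\sum_v(1+\delta_v)$ and $\sum_vz_v\delta_v$ are $o(d_n)$. It remains to bound $\sum_vb_v$ and the contribution of the chains.

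A chain either has all $b_u\geq2$, or consists of a single $(-1)$-curve. In both cases the coefficients of $\widehat{1_v}$ on it are at most $2$. Hence $b_v\leq-(\widehat{1_v},E_v)+2\delta_v$. The relation $(Z,E_v)=-\kappa_v$ reads
\[
-z_v(\widehat{1_v},E_v)=\kappa_v+\sum_{w\neq v}z_w(\widehat{1_w},E_v).
\]
Sum over $v$, and use $z_v\geq1$ and \eqref{eq:hat}. This gives $\sum_vb_v=o(d_n)$.

A chain of determinant $D$ contributes $\sum_u(3-b_u)$, which is at most $2D$ in absolute value. Indeed, if all $b_u\geq2$ then $|3-b_u|\leq b_u-1$ and $\sum_u(b_u-1)\leq D$. Now fix a point of $Y$ of type (b) or (c), and in the second case pass to the double cover of type (b). Let $\Lambda\cong\Z^2$ be the local group. Let $h,h'\in\Lambda$ be the meridians of the two branches, and let $k,k'$ be their orders modulo $\Lambda_n=\Lambda\cap N_n$.

There are at most $d_n/[\Lambda:\Lambda_n]$ points of $Y_n$ over the fixed point. Each of them is a cyclic quotient singularity of order
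\[
D=[\Lambda_n:\langle h^k,h'^{k'}\rangle]=\frac{[\Lambda:\langle h,h'\rangle]\,kk'}{[\Lambda:\Lambda_n]} .
\]
Write $[\Lambda:\Lambda_n]=kw=k'w'$. The number $w=[\Lambda:\Lambda_n\langle h\rangle]$ is at least the width of the corresponding cusp, so $w\to\infty$. Likewise $w'\to\infty$. The sum of the determinants over the fixed point is at most $[\Lambda:\langle h,h'\rangle]\,d_n/(ww')$, which is $o(d_n)$.
\end{proof}

\section{Examples}

\subsection{A graph with two nodes}
Consider the hypersurface $x^{13}+y^{13}+x^2y^2+z^3=0$ of \cite[\S6]{LN}. Its graph has two $(-1)$-vertices. Each of them carries a $(-2)$-leg and a $(-3)$-leg, and they are joined by the chain $(-7,-3,-3,-7)$. This chain has determinant $351$, and the determinant becomes $53$ when an end vertex is removed.

The log canonical model keeps only the two $(-1)$-curves. Their images $C_1$ and $C_2$ satisfy
\[
C_i^2=-1+\tfrac12+\tfrac13+\tfrac{53}{351}=-\tfrac{11}{702},\qquad C_1\cdot C_2=\tfrac1{351},\qquad (K_Y+B)\cdot C_i=\tfrac16 .
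\]
Hence $-(K_Y+B)\equiv13(C_1+C_2)$ and $\vol=13/3$. For every analytic structure on this graph, Gorenstein or not, and for every cofinal tower,
\[
p_g(X_n)/d_n\to13/24 .
\]

\subsection{Two germs with the same link}\label{ss:ex2}
The hypersurfaces $x^2+y^7+z^{14}=0$ and $x^3+y^4+z^{12}=0$ have the same link, the circle bundle of Euler number $-1$ over a surface of genus $3$. Their geometric genera are $9$ and $8$. Here $Z=4E$ and $\vol=16$, so for both of them $p_g(X_n)/d_n\to2$.

The link of $X_n$ is a circle bundle of Euler number $-e_n$ over a surface of genus $g_n$. We have $\vol(X_n)=(2g_n-2)^2/e_n$, and $(2g_n-2)/e_n\to\infty$ by Proposition \ref{pr:cov}. The same link is realized by the cone $X_n'$ over a hyperelliptic curve of genus $g_n$, polarized by $e_n$ times a Weierstrass point $p$. On this curve $h^1(\cO(kp))=\max\{0,g_n-\lceil k/2\rceil\}$ for $k\geq0$. Therefore
\[
p_g(X_n')=\sum_{j\geq0}\max\{0,\,g_n-\lceil je_n/2\rceil\}=\big(\tfrac14+o(1)\big)\vol(X_n).
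\]
So the topology of $X_n$ allows geometric genera from about $\vol(X_n)/8$ to about $\vol(X_n)/4$. By the Approximation Theorem, the analytic structures pulled back from a fixed germ always lie at the lower end of this range.

\end{document}
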